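\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Gb}{{\overline G}}
\newcommand{\Nb}{{\overline N}}
\newcommand{\Fb}{{\overline F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\large\bf Sharp bounds for the algebraic connectivity of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x$ and $y$ be the algebraic connectivities of a graph of order $n\ge2$ and of its complement, and let $\ell$ count the vertices of eccentricity at least $3$ in the graph. Afshari proved that $x\ge 1-\ell/n$ and deduced that $x+y\ge1$. We prove the following sharp forms of these inequalities, which were conjectured by Barrett, Evans, Hall and Kempton:
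\begin{itemize}
\item $x$ is at least the smaller root of $t^2-(n+1-\frac{\ell}{2})t+n-\ell$;
\item if $x,y<1$, then $n(n-2-x-y)(1-x)(1-y)\le xy(2-xy)$;
\item $x+y-\frac{2xy}{n}\ge1$, even for graphs with edge weights in $[0,1]$.
\end{itemize}
We also find all graphs that minimize $x$ for given $n$ and $2\le\ell\le n-2$, and all graphs with equality in the second bound.
\end{abstract}

\noindent{\em 2020 {\rm AMS} Classification}: 05C50, 15A18

\bigskip

Throughout, $G$ is a simple graph on a set $V$ of $n$ vertices and $\Gb$ is its complement. The neighborhoods of a vertex $k$ in $G$ and $\Gb$ are $N(k)$ and $\Nb(k)$. We write $F(k)$ and $\Fb(k)$ for the sets of vertices at distance at least $3$ (possibly infinite) from $k$ in $G$ and in $\Gb$, respectively. Thus $b\in\Fb(a)$ if and only if $N(a)\cup N(b)=V$, in which case $ab$ is called a \textit{dominating edge} of $G$. The set of vertices of eccentricity at least $3$ is $D_G=\{k: F(k)\ne\emptyset\}$, and $G^2$ is the graph on $V$ joining distinct vertices at distance at most $2$ in $G$. We abbreviate $S\setminus\{k\}$ to $S-k$.

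A \textit{weighted graph} $w$ on $V$ gives each pair of vertices a weight $w_{kr}\in[0,1]$. Its complement is $1-w$, and its \textit{Laplacian} $L(w)$ is the symmetric matrix with
$$z^TL(w)z=\sum_{\{k,r\}}w_{kr}(z_k-z_r)^2 .$$
Simple graphs are those with all weights in $\{0,1\}$. The eigenvalues of the Laplacian are $0=\lambda_1\le\lambda_2\le\cdots\le\lambda_n$, and $\lambda_2$ is the \textit{algebraic connectivity}. A \textit{Fiedler vector} is an eigenvector for $\lambda_2$ orthogonal to the all-one vector $\one$. On $\one^\perp$ we have $L(w)+L(1-w)=nI$, so $\lambda_2(1-w)=n-\lambda_n(w)$.

The extremal graphs come from two families, both taken from \cite{behk}. In each of them the edges inside a cell are arbitrary, and there are no further edges other than those listed. Let $i,j\ge1$.
\begin{itemize}
\item A graph in $\mathcal S_n(i,j)$ consists of an edge $ab$ and cells $X,Y,Z$ of sizes $i$, $j$, $n-2-i-j\ge0$, with $a$ joined to $X\cup Z$ and $b$ joined to $Y\cup Z$. The members of $\mathcal S_n(1,1)$ are the \textit{generalized bulls}.
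\item A \textit{thick-stemmed dandelion} consists of four cells of sizes $i,1,j,1$, with consecutive cells completely joined.
\end{itemize}
Finally, put $g(t)=(1-t)(n-1-t)$.

\begin{thm}\label{main}
Let $G$ have order $n\ge2$, and put $x=\lambda_2(G)$, $y=\lambda_2(\Gb)$ and $\ell=|D_G|$.
\begin{enumerate}[\rm(i)]
\item If $x<1$ and $\ell<n$, then
$$(1-x)^2(n-x)(n-x-\ell)\le x(2-x)\lfloor \ell^2/4\rfloor ,$$
with equality if and only if $\ell\le n-2$ and $G\in\mathcal S_n(\lfloor\ell/2\rfloor,\lceil\ell/2\rceil)$.
\item $x$ is at least the smaller root of $t^2-(n+1-\frac\ell2)t+n-\ell$.
\item If $x<1$ and $y<1$, then
$$n(n-2-x-y)(1-x)(1-y)\le xy(2-xy),$$
or equivalently, $g(x)g(y)+(x-y)^2\le1$. Equality holds if and only if $G$ or $\Gb$ is a generalized bull or a thick-stemmed dandelion.
\item Every weighted graph $w$ of order $n$ satisfies
$$\lambda_2(w)+\lambda_2(1-w)-\tfrac2n\,\lambda_2(w)\lambda_2(1-w)\ge1 .$$
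\end{enumerate}
\end{thm}

\begin{rem}
The inequality $x+y\ge1$ was conjectured in \cite{yl,zsh} and proved in \cite{ek}. Afshari \cite{af} showed that $nL(G)-L(G^2)$ is positive semidefinite, and derived from this $nx\ge\lambda_2(G^2)$, $x\ge1-\ell/n$ and $x+y\ge1$; see also \cite{aa,lj}. Item (ii) is Conjecture~1 of Barrett, Evans, Hall and Kempton \cite{behk}. It gives $x\ge 2(n-\ell)/(2n-\ell+2)$, which is asymptotically twice Afshari's bound when $n-\ell=o(n)$. Items (iii) and (iv) are the empirical bound and the weighted bound conjectured in \cite[Section~4]{behk}. To our knowledge all three were open. Item (iv) also strengthens the inequality $\lambda_n(G)\lambda_n(\Gb)\le n(n-1)$ of \cite{cglw}, which reads $x+y-xy/n\ge1$.

Two other conjectures of \cite{behk} were settled recently. Chen, Guo and Wang \cite{cgw} found the minimum of $x+y$ when $G$ and $\Gb$ are both connected. Bueno and P\'erez \cite{bp} proved for $n\ge4$ that $\max\{x,y\}\ge\tau$, where $\tau=\frac12\big(n-\sqrt{(n-2)^2+4}\,\big)$, and described the equality cases. Since $g(\tau)=1$, their bound is the diagonal case of (iii). Off the diagonal, (iii) gives $(1-x)(1-y)<(n-2)^{-2}$, whereas the results of \cite{bp,cgw} allow this product to be of order $1/n$. We do not reprove the theorem of \cite{cgw}, which also covers pairs with $\max\{x,y\}\ge1$.

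Some ingredients of our proof are known. That the extreme entries of a Fiedler vector lie far apart when $x<1$ is from \cite{ek}. Splitting a graph along a dominating edge is used in \cite{af}. The induced path in Step~1 below appears in \cite{bp}, and our identity (\ref{key}) is a rearranged row of the eigenvalue equation of $L(G)L(\Gb)$, the matrix studied there.
\end{rem}

\begin{rem}
In (i) the left side decreases and the right side increases for $x\in(0,1)$. So for $2\le\ell\le n-2$, the graphs in $\mathcal S_n(\lfloor\ell/2\rfloor,\lceil\ell/2\rceil)$ are exactly those of least algebraic connectivity with the given $n$ and $\ell$. (For $\ell=n-1$, a breadth-first search tree reduces this minimization to trees of diameter $4$, which were treated in \cite{fk}.) One cannot replace $n-\ell$ by the larger number $\lambda_2(G^2)$ in (ii), that is, put $n-\lambda_2(G^2)$ for $\ell$. The path on five vertices has $\lambda_2(G^2)=3-\sqrt2$, and the root would be about $0.408$, while $x\approx0.382$.

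Item (iv) is attained for every value of $\lambda_2(w)$ in $[0,1]$ when $n\ge3$. Give one edge of a star the weight $\omega\in[0,1]$. Then $\lambda_2$ and $\lambda_n$ are the roots of $t^2-(n-1+2\omega)t+n\omega$, and equality follows on eliminating $\omega$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii):
The quadratic equals $n-\ell$ at $0$ and $-\ell/2$ at $1$. Its smaller root therefore lies in $[0,1]$, and is $0$ if $\ell=n$. So let $x<1$ and $\ell<n$. Drop the floor in (i) and add $(1-x)^2\ell^2/4$ to both sides. Taking square roots gives $(1-x)(n-x-\ell/2)\le\ell/2$, which says that the quadratic is nonpositive at $x$.

\medskip
(iii)$\Rightarrow$(iv):
We first treat a simple graph. The claim can be written in either of the forms
\begin{equation}\label{wforms}
(n-2x)(n-2y)\le n(n-2),\qquad\quad n(1-x)(1-y)\le(n-2)xy .
\end{equation}
As $x+y\le n$, the two factors in the first form are not both negative. So that form holds if either factor is nonpositive, and also if both are positive and $\max\{x,y\}\ge1$. If $x,y<1$, then $G$ has an induced path on four vertices by Step~1 below. For $n=4$ this gives $x=y=2-\sqrt2$ and equality. For $n\ge5$ we have $n-2-x-y>1$ and $2-xy<n-2$, so (iii) gives the second form.

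Now let $w$ be weighted, with $x=\lambda_2(w)$ and $y=\lambda_2(1-w)$. As before, we may assume that $n-2x$ and $n-2y$ are positive. The extreme eigenvalues of $nI-2L(w)$ on $\one^\perp$ are $n-2x$ and $-(n-2y)$. Let $U$ be the $n\times2$ matrix of corresponding unit eigenvectors, and for any weighted graph $w'$ put
$$\Delta(w')=-\det\big(U^T(nI-2L(w'))U\big).$$
Changing one weight adds a multiple of a fixed matrix of rank at most one, so $\Delta$ is affine in each weight separately. Hence some simple graph $G'$ has $\Delta(G')\ge\Delta(w)=(n-2x)(n-2y)>0$. The two eigenvalues of $U^T(nI-2L(G'))U$ then have opposite signs, and they lie between $-(n-2\lambda_2(\overline{G'}))$ and $n-2\lambda_2(G')$. By (\ref{wforms}) for $G'$, we get $\Delta(G')\le n(n-2)$, as required.

\medskip
Both (i) and (iii) rest on the following identity. Suppose that $x<1$, and put $\eps=1-x$. Let $u$ be a Fiedler vector, with maximum $M=u_p>0$ and minimum $-m=u_q<0$. The eigenvalue equations at $p$ and $q$ are
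\begin{equation}\label{top}
\sum_{k\in N(p)}(M-u_k)=xM,\qquad \sum_{k\in N(q)}(m+u_k)=xm .
\end{equation}
So $u\ge\eps M$ on $N(p)$ and $u\le-\eps m$ on $N(q)$. In particular, every vertex where $u$ is minimal lies in $F(p)$. Let $W$ be the set of vertices at distance exactly $2$ from $p$, and define
$$\Gamma_p=\sum_{r\in W}\Big(\big(|N(p)\cap N(r)|-1\big)(M-u_r)+\sum_{k\in N(p)\setminus N(r)}(M-u_k)\Big).$$
Every term of $\Gamma_p$ is nonnegative. We claim that
\begin{equation}\label{key}
\sum_{k\in F(p)}(\eps M-u_k)=\eps(n-x)M+\Gamma_p .
\end{equation}
Put $h_k=M-u_k$. Summing the eigenvalue equations over $N(p)\cup\{p\}$ and using (\ref{top}) gives
$$x\big(|N(p)|+1-x\big)M=\sum_{r\in W}\ \sum_{k\in N(p)\cap N(r)}(h_r-h_k).$$
Adding $xM=\sum_{k\in N(p)}h_k$ once for each $r\in W$ turns this into
$$x\big(n-|F(p)|-x\big)M=\sum_{r\in W}h_r+\Gamma_p .$$
Since $u\perp\one$, we have $\sum_{r\in W}h_r=nM-xM-\sum_{k\in F(p)}h_k$, and (\ref{key}) follows. Applied to $-u$, the same argument gives an identity at $q$, whose last term we call $\Gamma_q$.

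\medskip
(i):
Since $\ell<n$, the graph is connected and $x>0$. Put
$$X=F(q)\setminus F(p),\qquad Y=F(p)\setminus F(q),\qquad C=F(p)\cap F(q).$$
These are disjoint subsets of $D_G$, with $p\in X$ and $q\in Y$. Negating $u$ if necessary, assume that $\sigma=\sum_{k\in C}u_k\ge0$. Let
$$\theta=n-x-\ell>0,\qquad j=|Y|,\qquad i=\ell-j,\qquad \xi=|X|+\sigma/M\le i .$$
We have $n-x-|F(p)|\ge\theta+|X|$ and $n-x-|F(q)|\ge\theta+j$. So (\ref{key}) at $p$ and at $q$ gives
$$jm\ge\sigma+\eps(\theta+|X|)M\ge\eps(\theta+\xi)M,\qquad\quad \xi M\ge\eps(\theta+j)m .$$
Multiplying these, we obtain
\begin{equation}\label{chain}
\frac1{\eps^2}\ge\Big(1+\frac\theta\xi\Big)\Big(1+\frac\theta j\Big)\ge\Big(1+\frac\theta i\Big)\Big(1+\frac\theta j\Big)=1+\frac{\theta(n-x)}{ij}\ge1+\frac{\theta(n-x)}{\lfloor\ell^2/4\rfloor},
\end{equation}
which is the stated inequality.

Suppose that equality holds. Then $\sigma=0$ and $\xi=i$, so $D_G=X\cup Y$ and $C=\emptyset$. Also $|i-j|\le1$, $u=M$ on $X$, $u=-m$ on $Y$, and $\Gamma_p=\Gamma_q=0$. On $S=V\setminus D_G$ we have $-m<u<M$. Each $p'\in X$ satisfies $Y\subseteq F(p')\subseteq X\cup Y$. Comparing (\ref{key}) at $p'$ and at $p$ gives $\Gamma_{p'}=-xM|F(p')\cap X|$, so $F(p')=Y$ and $\Gamma_{p'}=0$. The latter means two things:
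\begin{itemize}
\item each neighbor of $p'$ in $S$ is adjacent to all vertices at distance $2$ from $p'$;
\item each vertex of $S$ not adjacent to $p'$ has exactly one neighbor in $N(p')$.
\end{itemize}
By (\ref{top}), both $p'$ and $q$ have neighbors in $S$, and none in common. It follows that $p'$ has exactly one neighbor $a(p')$ in $S$, and that $a(p')$ is adjacent to the rest of $S$. Let $a=a(p)$. If $a(p')\ne a$, then $a$ is the only neighbor of $a(p')$ in $N(p)$. Then $p'$ is at distance $2$ from $p$, and so is adjacent to $a$, a contradiction. Hence $a$ is the only vertex of $S$ with neighbors in $X$. Symmetrically, there is such a vertex $b\ne a$ for $Y$, and so $G\in\mathcal S_n(i,j)$.

Conversely, let $G\in\mathcal S_n(i,j)$ with $|i-j|\le1$, so that $D_G=X\cup Y$. The vector equal to $j$ on $X$, to $-i$ on $Y$ and to $0$ elsewhere is orthogonal to $\one$, has Rayleigh quotient $1$, and is not an eigenvector. Thus $x<1$. The vectors constant on each cell form an invariant subspace of $L(G)$. On its orthogonal complement the Rayleigh quotient is at least $1$, because every cell is joined to $a$ or $b$. So $u$ is constant on the cells, and we may take $p\in X$ and $q\in Y$. Then $\Gamma_p=\Gamma_q=0$, and equality holds throughout (\ref{chain}).

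\medskip
(iii):
The two forms are equivalent because
$$g(x)g(y)+(x-y)^2=n(n-2-x-y)(1-x)(1-y)+(1-xy)^2 .$$
Keep $u,p,q,M,m,\eps$ as above. Put $\delta=1-y$, and let $v$ be a Fiedler vector of $\Gb$, with maximum $M'=v_a$ and minimum $-m'=v_b$.

\smallskip
\textit{Step 1. An induced path and a symmetry.}
Since $q\in F(p)$ and $b\in\Fb(a)$, the edge $pq$ is dominating in $\Gb$ and the edge $ab$ is dominating in $G$. Both graphs are therefore connected, and $x,y>0$. Each of $p,q$ is adjacent to $a$ or $b$, while $p$ and $q$ are nonadjacent and have no common neighbor. After negating $v$ if necessary, $p,a,b,q$ is thus an induced path of $G$, and $a,q,p,b$ is an induced path of $\Gb$.

Replacing $(G,u,v)$ by $(\Gb,v,-u)$ preserves this setting and replaces $(p,a,q,b)$ by $(a,q,b,p)$. We call this operation \textit{rotation}. It does not affect the statement to be proved. Define
\begin{align*}
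S_p&=\Nb(p)\cap\Nb(a)\supseteq F(p)\ni q, & S_a&=N(a)\cap N(q)\supseteq\Fb(a)\ni b,\\
S_q&=\Nb(q)\cap\Nb(b)\supseteq F(q)\ni p, & S_b&=N(b)\cap N(p)\supseteq\Fb(b)\ni a .
\end{align*}
These four sets are pairwise disjoint. A vertex in none of them is adjacent to both $a$ and $b$ and to neither $p$ nor $q$. Let $s_p,s_a,s_q,s_b$ be their sizes, and let $f_p,f_a,f_q,f_b$ be the sizes of $F(p),\Fb(a),F(q),\Fb(b)$. Then $1\le f_k\le s_k$, and rotation permutes each of these lists cyclically.

\smallskip
\textit{Step 2. Consequences of the identity.}
The vertex $b$ contributes at least $(s_b-1)(M-u_b)\ge(s_b-1)(M+\eps m)$ to $\Gamma_p$. So (\ref{key}) and its rotations give
\begin{equation}\label{four}
\begin{aligned}
f_p(m+\eps M)&\ge\eps(n-x)M+(s_b-1)(M+\eps m),\\
f_q(M+\eps m)&\ge\eps(n-x)m+(s_a-1)(m+\eps M),\\
f_a(m'+\delta M')&\ge\delta(n-y)M'+(s_p-1)(M'+\delta m'),\\
f_b(M'+\delta m')&\ge\delta(n-y)m'+(s_q-1)(m'+\delta M').
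\end{aligned}
\end{equation}
Every $f_k$ is at most $n-1$. Hence the last two lines give $f_am'>(s_p-1)M'$ and $f_bM'>(s_q-1)m'$, and so
\begin{equation}\label{prod}
f_af_b>(s_p-1)(s_q-1).
\end{equation}
We need three further facts, each of which may be rotated.
\begin{enumerate}[\rm(a)]
\item \textit{If $s_b\ge2$ and some $c\in N(q)-b$ has two neighbors in $N(p)$, then $(f_p-1)m>s_bM$.}

By (\ref{top}) we have $-u_b-u_c\ge(2-x)m>m$, and $u_b<0$. Therefore $\Gamma_p\ge(s_b-1)(M-u_b)+(M-u_c)>s_bM+m$. On the other hand, (\ref{key}) gives $f_pm>\Gamma_p$.

\item \textit{There is no edge of $G$ between $S_a-b$ and $S_b-a$. By rotation, $S_p-q$ is completely joined to $S_q-p$ in $G$.}

Given such an edge, (a) and its double rotation yield $(f_p-1)m>s_bM$ and $(f_q-1)M>s_am$. Then $(s_p-1)(s_q-1)\ge(f_p-1)(f_q-1)>s_as_b\ge f_af_b$, contrary to (\ref{prod}).

\item \textit{If $f_b\ge2$, then $\Nb(b)=S_q$.}

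Take $e\in\Fb(b)-a$. A vertex of $\Nb(b)\setminus S_q$ would be adjacent to $q$, to $a$ and to $e$. It would thus lie in $S_a-b$ and contradict (b).
\end{enumerate}

\smallskip
\textit{Step 3. Reduction to two numerical inequalities.}
For $0<t<1$ and positive integers $i,j$ with $i+j\le n-2$, let $P(t;i,j)$ denote the inequality
$$i\,(1+\eta\, g(t))\ge(g(t)+\eta)(g(t)+j-1),\qquad\text{where }\eta=1-t .$$
It can be rewritten as $i(1-(j-1)\eta)\ge\eta(n-t-i)(g(t)+j-1)$, so it remains true when $t$ is increased within $(0,1)$. Moreover, $P(t;i,j)$ holds whenever there are $A,B>0$ with
\begin{equation}\label{pair}
\begin{aligned}
B+\eta A&\ge\eta(n-t)A+\kappa(A+\eta B),\\
i(A+\eta B)&\ge\eta(n-t)B+\kappa'(B+\eta A),
\end{aligned}
\end{equation}
where $\{\kappa,\kappa'\}=\{0,j-1\}$. Indeed, these inequalities say that
$$(1-\kappa\eta)B\ge(g(t)+\kappa)A,\qquad (i-\kappa'\eta)A\ge(\eta(n-t-i)+\kappa')B .$$
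The right sides are positive, and since $\eta(n-t)=g(t)+\eta$ and $\kappa\kappa'=0$, the product of the two inequalities is $P(t;i,j)$. This is strict if either line of (\ref{pair}) is strict.

We show that, after a rotation, there are $i$ and $j$ such that
\begin{equation}\label{goal}
P(x;i,j)\quad\text{and}\quad P(y;j,i).
\end{equation}
Up to rotation, one of the following three cases occurs.

\smallskip
\textit{Case 1: $f_p=f_b=1$.}
Take $i=f_q$ and $j=f_a$. Then $i+j\le n-2$, since $S_p$ and $S_b$ are nonempty. Replace each $s_k$ by $f_k$ in (\ref{four}). The first two lines become (\ref{pair}) with $(A,B)=(M,m)$, which gives $P(x;i,j)$. The fourth and third lines become (\ref{pair}) with $(A,B)=(m',M')$ and with $i,j$ interchanged, which gives $P(y;j,i)$.

\smallskip
\textit{Case 2: $f_p,f_q\ge2$ and $f_a=1$.}
Put $\alpha=s_p-1\ge1$, $\beta=s_q-1\ge1$, $i=s_q$ and $j=f_b$. Then $i+j\le n-2$, and (\ref{prod}) gives $j\ge\alpha\beta+1\ge i\ge2$. The last two lines of (\ref{four}) imply (\ref{pair}) with $(A,B)=(M',m')$, $\kappa=0$ and $i,j$ interchanged. The first line of (\ref{pair}) is strict here because $s_p\ge2$. So $P(y;j,i)$ holds \emph{strictly}.

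To prove $P(x;i,j)$ we pass to a spanning subgraph. By (c), the set $X=\Nb(b)$ equals $S_q$. Put
$$X'=X-p,\qquad Y'=S_p-q,\qquad E=\Fb(b),\qquad Z=V\setminus(X\cup S_p\cup E\cup\{b\}).$$
The set $E$ contains $a$ and is completely joined to $X$. Since $f_a=1$ and $s_p\ge2$, the rotation of (a) shows that no vertex of $X'$ has two $\Gb$-neighbors in $\Nb(a)$. As $q$ is one such neighbor, $X'$ is completely joined to $\Nb(a)-q$ in $G$. A vertex of $\Nb(a)\setminus S_p$ is therefore adjacent to all of $X$ and to $b$, and so lies in $E$. Hence $Z\subseteq N(a)$.

Thus $G$ contains the connected spanning subgraph $H$ in which
\begin{itemize}
\item $b$ is joined to every other vertex outside $X$, and $a$ is joined to $Z$;
\item $E$ is completely joined to $X$, and $X'$ is completely joined to $Y'$;
\end{itemize}
and there are no other edges. The pairs at distance at least $3$ in $H$ are those in $X\times\{q\}$ and $\{p\}\times Y'$. Let $t=\lambda_2(H)\le x$ and $\eta=1-t$. It suffices to prove $P(t;i,j)$.

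Choose a Fiedler vector $z$ of $H$ whose maximum $A$ is attained in $X$ and whose minimum $-B$ is attained in $S_p$. Since $b$ is adjacent to all of $S_p$, we have $z_b\le-\eta B$ by (\ref{top}). The equation at the pendant vertex $q$ is $z_b=\eta z_q$. So $z_q=-B$ and $z_b=-\eta B$. Now (\ref{key}) for $H$ at $q$ gives
\begin{equation}\label{Hq}
i(A+\eta B)\ge\eta(n-t)B .
\end{equation}
By (\ref{pair}) with $\kappa=j-1$, it remains to show that
\begin{equation}\label{Hp}
B+\eta A\ge\eta(n-t)A+(j-1)(A+\eta B).
\end{equation}
If the maximum is attained in $X'$, this is (\ref{key}) at such a vertex. Indeed, only $q$ is at distance at least $3$ from it, and it has $j$ common neighbors with $b$.

Suppose then that $z_p=A$, and put $\Theta=\sum_{k\in X'}(A-z_k)\ge0$. In $H$, each vertex of $X'\cup\{b\}$ is at distance $2$ from $p$ and has $j$ common neighbors with it. So (\ref{key}) gives
\begin{equation}\label{Hp2}
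B+\eta A+\sum_{k\in Y'}(\eta A-z_k)\ge\eta(n-t)A+(j-1)(A+\eta B)+(j-1)\Theta .
\end{equation}
Since $n\ge i+j+\alpha+2$ and $j\ge i$, we have
$$n-t-i\ge i+2+\eta,\qquad n-t-\alpha-1\ge2i+\eta .$$
In particular, (\ref{Hq}) gives $iA\ge\eta(i+2+\eta)B$.

We claim that $\eta<\frac13$. Otherwise $A/B\ge\mu$, where $\mu=\frac13+\frac7{9i}$. Using $-z_k\le B$ and $j-1\ge\alpha\beta$ in (\ref{Hp2}), we then get
$$\alpha+1\ge\tfrac13\big(2i+\tfrac13\big)\mu+\alpha\beta\big(\mu+\tfrac13\big).$$
The first term on the right exceeds $(2i+5)/9\ge1$. Also $\beta(\mu+\frac13)$ equals $\frac{19}{18}$ if $\beta=1$, and exceeds $\frac43$ if $\beta\ge2$. This contradiction proves the claim. Consequently
$$\eta B\le\frac{\beta+1}{\beta+3}\,A\le\Big(\frac23\beta-\frac19\Big)A\le(t\beta-\eta^2)A .$$
The eigenvalue equation at $k\in Y'$ is $(\beta+\eta)z_k=\beta A-\Theta-\eta B$. Hence
$$(\beta+\eta)(\eta A-z_k)=\Theta+\eta B-(t\beta-\eta^2)A\le\Theta .$$
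The sum over $Y'$ in (\ref{Hp2}) is therefore at most $\alpha\Theta\le(j-1)\Theta$, and (\ref{Hp}) follows.

\smallskip
\textit{Case 3: $f_p,f_a,f_q,f_b\ge2$.}
We show that this case does not occur. After a rotation, $s_a+s_b\ge s_p+s_q$. By (c) and its double rotation, $X=\Nb(b)$ equals $S_q$ and $Y=\Nb(a)$ equals $S_p$. Put $\alpha=|Y|-1\ge1$ and $\beta=|X|-1\ge1$. The set $Z=N(a)\cap N(b)$ consists of all vertices outside $X\cup Y\cup\{a,b\}$, so it contains $S_a-b$ and $S_b-a$. Hence $|Z|\ge\alpha+\beta$, and there are distinct $e,c\in Z$ adjacent to $p$ and $q$, respectively.

Let $z$ be any vector in the hyperplane $\beta z_a+\alpha z_b=0$. Write $z_a=\alpha\theta$, $z_b=-\beta\theta$ and $\sigma=z_a+z_b$. Keep only the edges at $a$ or $b$, the edges $pe$ and $qc$, and the edges between $X-p$ and $Y-q$ provided by (b). This gives
\begin{align*}
z^TL(G)z-z^Tz\ \ge\ &(\beta+1)z_a^2+(\alpha+1)z_b^2-2(|Z|+1)z_az_b\\
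&-2z_a\sum_{k\in X}z_k-2z_b\sum_{r\in Y}z_r+\sum_{k\in Z}(z_k-\sigma)^2\\
&+(z_p-z_e)^2+(z_q-z_c)^2+\sum_{k\in X-p}\,\sum_{r\in Y-q}(z_k-z_r)^2 .
\end{align*}
Completing squares, we have
\begin{align*}
-2z_az_p+(z_p-z_e)^2+(z_e-\sigma)^2&\ge-2z_a\sigma-2z_a^2,\\
-2z_bz_q+(z_q-z_c)^2+(z_c-\sigma)^2&\ge-2z_b\sigma-2z_b^2 .
\end{align*}
The terms involving $X-p$ and $Y-q$ add up to
$$\sum_{k\in X-p}\,\sum_{r\in Y-q}\big((z_k-z_r)^2-2\theta(z_k-z_r)\big)\ge-\alpha\beta\theta^2 .$$
Therefore
\begin{align*}
z^TL(G)z-z^Tz&\ge\theta^2\big(\alpha^2(\beta-3)+\beta^2(\alpha-3)+\alpha\beta(2|Z|+5)\big)\\
&\ge\theta^2\big(3\alpha^2(\beta-1)+3\beta^2(\alpha-1)+5\alpha\beta\big)\ge0 .
\end{align*}
The Courant--Fischer theorem now gives $x\ge1$, a contradiction. This proves (\ref{goal}).

\smallskip
\textit{Step 4. Elimination of $i$ and $j$.}
The inequality $P(t;i,j)$ rearranges to
$$(i-j)(2-t)(g(t)+1)\ge(g(t)-1)\big(2(g(t)+1)+(i+j-2)t\big).$$
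Since $2(g(t)+1)+(n-4)t=(2-t)(n-2t)$, it says that $i-j\ge\rho(t)\psi(t)$, where
$$\psi(t)=(n-2t)\,\frac{g(t)-1}{g(t)+1},\qquad \rho(t)=1-\frac{(n-2-i-j)\,t}{(2-t)(n-2t)} .$$
On $(0,1)$ the function $\rho$ is positive and nonincreasing, and it is strictly decreasing if $i+j<n-2$. The function $\psi$ is positive on $(0,\tau)$ and negative on $(\tau,1)$, where $\tau$ is the solution of $g(\tau)=1$ in $(0,1)$. Hence $\rho(t)\psi(t)\ge\rho(\tau)\psi(t)$, and (\ref{goal}) gives
\begin{equation}\label{elim}
i-j\ge\rho(x)\psi(x)\ge\rho(\tau)\psi(x),\qquad j-i\ge\rho(y)\psi(y)\ge\rho(\tau)\psi(y).
\end{equation}
Adding, we obtain $\psi(x)+\psi(y)\le0$. This is the inequality in (iii), because $g(x)-g(y)=(y-x)(n-x-y)$ yields
$$\psi(x)+\psi(y)=\frac{2(n-x-y)}{(g(x)+1)(g(y)+1)}\,\big(g(x)g(y)+(x-y)^2-1\big).$$

\smallskip
\textit{Step 5. Equality.}
Suppose that $\psi(x)+\psi(y)=0$. Then both inequalities in (\ref{goal}) are equalities, so we are in Case~1. Moreover, $s_k=f_k$ for each $k\in\{p,a,q,b\}$, and equality holds throughout (\ref{four}). If $i+j=n-2$, the cells $F(q),\{a\},\Fb(a),\{q\}$ partition $V$. There is no edge between $F(q)$ and $\Fb(a)\subseteq N(q)$, so these cells exhibit $G$ as a thick-stemmed dandelion.

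If $i+j<n-2$, equality in (\ref{elim}) forces $x=y=\tau$ and $i=j$. Take a vertex $r$ outside $S_p\cup S_a\cup S_q\cup S_b$. It is adjacent to $a$ and $b$, and is at distance $2$ from $q$. Suppose that there is some $c\in S_a-b$. Then $r$ contributes at least $m+u_r$ to $\Gamma_q$ if it is adjacent to $c$, and at least $m+u_c$ otherwise. Both numbers are positive, since $r$ and $c$ are adjacent to $a$ and so lie outside $F(p)$. This makes the second line of (\ref{four}) strict, a contradiction. Hence $i=j=1$, and $G$ is a generalized bull.

Conversely, the complement of a generalized bull is again a generalized bull. So the equality case of (i), with $\ell=2$, gives $x=y=\tau$, and equality holds in (iii). For a thick-stemmed dandelion with cells of sizes $i,1,j,1$, the Laplacian acts on the vectors constant on the cells by the matrix
$$\begin{pmatrix}1&-1&0&0\\-i&i+j&-j&0\\0&-1&2&-1\\0&0&-j&j\end{pmatrix}.$$
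Its characteristic polynomial is $t\,\pi(t)$, where
$$\pi(t)=t(t-2)(t-n+1)-j\,(g(t)+1)=\tfrac12(g(t)+1)\big(i-j-\psi(t)\big).$$
The values of $\pi$ at $0,1,n-1,n$ are $-nj,\ i,\ -j,\ ni$, so $\pi$ has one root in each of $(0,1)$, $(1,n-1)$ and $(n-1,n)$. The remaining Laplacian eigenvalues lie in $[1,n-1]$, because each vertex of the first or third cell has a neighbor and a non-neighbor among the other two cells. Hence $x,y<1$, and both $x$ and $n-y$ are roots of $\pi$. Since $\psi(n-y)=-\psi(y)$, we conclude that $\psi(x)=i-j=-\psi(y)$, which is equality in (iii).
\end{proof}

\end{document}
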